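\documentclass[a4paper,fleqn]{article}
\usepackage{amsmath,amssymb,amsthm,cite}
\newtheorem{theorem}{Theorem}
\newtheorem*{lemma}{Lemma}
\newcommand{\K}{\mathcal{K}}
\newcommand{\E}{\mathcal{E}}
\newcommand{\A}{\mathcal{A}}
\newcommand{\tg}{\widetilde{g}}
\newcommand{\tk}{\widetilde{\kappa}}
\newcommand{\tT}{\widetilde{T}}
\newcommand{\tL}{\widetilde{\Lambda}}
\newcommand{\av}[1]{\langle #1\rangle}

\begin{document}

\title{Short wavelength closure of the 3+1+1 covariant gravitational dynamics on an asymmetrically embedded brane}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
We close the average and difference equations of an asymmetrically embedded brane at short wavelengths, for spacelike wave vectors. The missing relations follow from the nonlinear bulk Einstein equation, for arbitrary matter and without any symmetry or boundary condition in the bulk. No such closure exists on a larger open cone of wave vectors. As a consequence, matched stellar, collapse and Swiss-cheese branes with a sharp fluid edge admit no bulk, even in a low regularity class.
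\end{abstract}

\section{Introduction}

The 3+1+1 covariant formalism of Keresztes and Gergely \cite{KG1} extends the covariant description of brane gravity \cite{SMS}. In Ref.~\cite{KG2} they wrote its equations for an asymmetric embedding as averages and differences across the brane. That system is underdetermined. Nothing in it evolves the averaged Weyl stress $\av{\widehat\E_{ab}}$, and its algebraic difference equations only trade the averaged extrinsic curvature for the equally unknown jump of the Weyl tensor, as in other treatments of asymmetry \cite{asym}.

The gap is often filled by a symmetry or by an extra condition on the brane \cite{KG1,review,ansatz}, with no guarantee that a bulk exists. Relations derived from the 5-dimensional (5d) equations are known for linear perturbations of flat \cite{GT} and Friedmann branes \cite{pert}, in a low energy expansion \cite{KS}, and numerically for static stars \cite{Wiseman}. They rely on a special background or on a condition far from the brane.

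Here we derive closure relations obeyed by \emph{every} sufficiently regular solution of the nonlinear equations. At short wavelengths and subluminal phase velocities they determine all the Weyl and extrinsic curvature variables left free in Ref.~\cite{KG2} (Theorems 1 and 2). For a vacuum bulk they extend to higher orders (Theorem 3). They also fix the singularity produced by a matter discontinuity (Theorem 4). The method is to integrate the Einstein equation against waves that decay away from the brane. This idea comes from boundary determination in the inverse conductivity problem \cite{Calderon}, and the counting of remainders follows the ideas of Ref.~\cite{CZB}. For linear perturbations of a flat symmetric brane, Theorem 1 reduces to the short distance limit of Ref.~\cite{GT}.

Capital indices are 5d and lower case indices are tangent to the brane. The brane has metric $g_{ab}=-u_au_b+h_{ab}$, tension $\lambda$, unit normal $n^A$ pointing to the $+$ side, and extrinsic curvatures $\K^\pm_{ab}$. We write $\av f=(f^++f^-)/2$ and $\Delta f=f^+-f^-$. The bulk equation and the Israel--Lanczos condition are
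\begin{equation}\label{field}
\widetilde G_{AB}=-\tL\tg_{AB}+\tk^2\tT_{AB},\qquad
\Delta\K_{ab}=-\tk^2\Big(\tau_{ab}-\frac{\tau}{3}g_{ab}\Big),
\end{equation}
where $\tau_{ab}=T_{ab}-\lambda g_{ab}$ and $T_{ab}=\rho u_au_b+2q_{(a}u_{b)}+ph_{ab}+\pi_{ab}$. Both $\tL$ and $\tT_{AB}$ may differ on the two sides, and $\widetilde\pi=\tT_{AB}n^An^B$. With the trace-free tensor $W_{ab}=\widetilde C_{aAbB}n^An^B$, the variables of Ref.~\cite{KG2} are
\begin{gather*}
\E=W_{ab}u^au^b,\qquad \widehat\E_a=h_a^{\,b}W_{bc}u^c,\qquad \widehat\E_{ab}=W_{\langle ab\rangle},\\
\widehat K=\K_{ab}u^au^b,\qquad \widehat K_a=h_a^{\,b}\K_{bc}u^c,\qquad
\widehat\Theta=h^{ab}\K_{ab},\qquad \widehat\sigma_{ab}=\K_{\langle ab\rangle}.
\end{gather*}
Bracketed indices select the spatial, symmetric, trace-free part. On each side the Gauss and Codazzi equations give
\begin{gather}
W_{ab}=-R_{ab}+\K\K_{ab}-\K_{ac}\K^c_{\,b}+Z_{ab},\label{gauss}\\
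\nabla^a(\K_{ab}-\K g_{ab})=\tk^2\tT_{bA}n^A,\label{codazzi}\\
\K^2-\K_{ab}\K^{ab}-R=2\tk^2\widetilde\pi-2\tL,\label{ham}
\end{gather}
where $Z_{ab}=\frac23\widetilde R_{ab}+(\frac1{12}\widetilde R-\frac13\widetilde R_{AB}n^An^B)g_{ab}$ is algebraic in the bulk sources.

\section{The short wavelength expansion}

Fix a point $o$ of the brane. Choose coordinates $X=(x^a,y)$ centred there, in which the brane is $y=0$, the metric $\tg_{AB}$ is continuous and $\tg_{AB}(o)=\eta_{AB}$. Let $\chi$ be a smooth cutoff, supported in a small ball and equal to one near $o$.

\paragraph{Orders.}
Let $\mathcal C$ be the cone of spacelike wave vectors $\xi_a=\omega u_a+k_a$, with $u^a$ taken at $o$. On $\mathcal C$ define
\[
\mu=\sqrt{k^2-\omega^2},\qquad \theta_{ab}=\eta_{ab}-\frac{\xi_a\xi_b}{\mu^2},\qquad
\Pi f_{ab}=\Big(\theta_a^{\,c}\theta_b^{\,d}-\frac13\theta_{ab}\theta^{cd}\Big)f_{cd}.
\]
We identify $\xi_a$ with $-i\partial_a$, and in operator formulae we move indices with $\eta_{ab}$. Let $\mathcal S$ consist of the functions on $\mathbb R^4$ whose Fourier transform is smooth and compactly supported in $\mathcal C$. With $\phi_\epsilon(x)=\epsilon^{-4}\phi(x/\epsilon)$ we write
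\begin{equation}\label{order}
f=O_\alpha\quad\text{if}\quad\int\chi f\phi_\epsilon\,d^4x=O(\epsilon^\alpha)\quad\text{as }\epsilon\to0,\ \text{for every }\phi\in\mathcal S,
\end{equation}
and define $o_\alpha$ similarly. Thus $f=O_\alpha$ says that near $o$ the subluminal waves of wavelength $\epsilon$ in $f$ have amplitude $O(\epsilon^\alpha)$.

A monomial in $x$ of degree $i$ times a smooth function on $\mathcal C$, homogeneous of degree $j$, is an operator of \emph{weight} $w=i-j$. It preserves $\mathcal S$ and acts on $f$ by transposition. By scaling, it maps $O_\alpha$ to $O_{\alpha+w}$. Weights add under composition.

Let $[f]_{1,\delta}$ and $[f]_{2,\delta}$ be the mean of $|f|$ and its root mean square over the brane ball, or bulk half-ball, of radius $\delta$ about $o$. For smooth $f_0$,
\begin{equation}\label{basic}
[f-f_0]_{1,\delta}=O(\delta^\alpha)\quad\Longrightarrow\quad f=O_\alpha .
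\end{equation}
Indeed, all moments of $\phi$ vanish, so $f_0$ contributes $O(\epsilon^\infty)$ by Taylor's theorem. Splitting the rest into the ball $|x|<\epsilon$ and dyadic shells bounds it by $C_N\sum_{j\ge0}(2^j\epsilon)^\alpha2^{-jN}$ for any $N$. The same proof gives $\int(\chi f)(\epsilon X)\psi(X)\,d^5X=O(\epsilon^\alpha)$ in a half-space, if $\psi$ decreases rapidly and all its $x$-moments vanish. By dominated convergence both statements also hold with $o$ in place of $O$. Terms containing derivatives of $\chi$ are always $O(\epsilon^\infty)$ and will be dropped.

In particular, functions of H\"older class $C^\alpha$ are $O_\alpha$. Multiplying Taylor expansions and using (\ref{basic}) we find
\begin{equation}\label{product}
\begin{aligned}
f_1f_2&=f_1(o)f_2+O_{\alpha+1} &&(f_1\in C^{\alpha+1},\ f_2\in C^\alpha,\ \alpha>0),\\
f_1f_2&=f_1(o)f_2+f_2(o)f_1+O_{\alpha+1} &&(f_1,f_2\in C^{\alpha},\ \alpha>1).
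\end{aligned}
\end{equation}

\paragraph{Solutions.}
For non-integer $r>2$, a solution of (\ref{field}) is \emph{of class $C^r$} if $\tg\in C^r$ and $\tT\in C^{r-1}$ on each side, up to the brane. Then $T,\K^\pm\in C^{r-1}$ and $W^\pm\in C^{r-2}$.

We also need rougher solutions. Write $\widetilde R_{AB}=\partial_C\Gamma^C_{AB}-\partial_A\Gamma^C_{CB}+Q_{AB}$, with $Q$ quadratic in $\Gamma$. The bulk equation is
\[
\widetilde R_{AB}=F_{AB}\equiv\tfrac23\tL\tg_{AB}+\tk^2\big(\tT_{AB}-\tfrac13\tT^C_{\ C}\,\tg_{AB}\big).
\]
For symmetric, Lipschitz, compactly supported $\psi^{ab}$ put
\[
I^\pm[\psi]=\int_{\pm y>0}\Big(-\Gamma^C_{ab}\partial_C\psi^{ab}+\Gamma^C_{Cb}\partial_a\psi^{ab}+(Q_{ab}-F_{ab})\psi^{ab}\Big)d^5X .
\]
On the brane $\Gamma^y_{ab}=-\nu\K_{ab}$, where $\nu=(\tg^{yy})^{1/2}$. Integration by parts therefore gives, for solutions of class $C^r$,
\begin{gather}
I^\pm[\psi]=\mp\int_{y=0}\nu\,\K^\pm_{ab}\psi^{ab}\,d^4x,\label{oneside}\\
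I^+[\psi]+I^-[\psi]=\tk^2\int_{y=0}\nu\Big(\tau_{ab}-\frac\tau3g_{ab}\Big)\psi^{ab}\,d^4x.\label{weak}
\end{gather}
A \emph{weak solution} has continuous $\tg$, $\partial\tg\in L^2$, $\tT\in L^1$ and $T\in L^2$, and obeys (\ref{weak}). This is the tangential part of the distributional Einstein equation \cite{GerochTraschen}, in Ricci form.

For $r>0$ let $s=\min(r,2r-1)$. A weak solution has \emph{regularity $r$ at $o$} if there are polynomials $P^\pm$, $P_T$, $P_F^\pm$, with $P^\pm(o)=\eta$, such that
\begin{equation}\label{H}
[\partial(\tg-P^\pm)]_{2,\delta}+[T-P_T]_{2,\delta}=O(\delta^{r-1}),\qquad [F-P_F^\pm]_{1,\delta}=O(\delta^{s-1}).
\end{equation}
Solutions of class $C^r$ qualify. So do Lipschitz metrics with bounded sources, with $r=1$.

\paragraph{Evanescent waves.}
Let $\phi^{ab}=\Pi\phi^{ab}$ have components in $\mathcal S$. Put $\psi^{ab}=e^{-\mu|y|}\phi^{ab}$ and $\psi_\epsilon(X)=\epsilon^{-4}\psi(X/\epsilon)$. On each side $\psi$ and its derivatives decrease rapidly and have vanishing $x$-moments, and
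\begin{equation}\label{wave}
\eta^{AB}\partial_A\partial_B\psi^{ab}=0,\qquad\partial_a\psi^{ab}=0,\qquad\eta_{ab}\psi^{ab}=0.
\end{equation}

\begin{lemma}
If (\ref{H}) holds, then $I^\pm[\chi\psi_\epsilon]=\frac12\int\chi\, g_{ab}\,\mu\phi_\epsilon^{ab}\,d^4x+O(\epsilon^s)$.
\end{lemma}

\begin{proof}
Work on one side and put $v=\tg-P$. By the Poincar\'e inequality, the means of $v$ over the half-balls of radii $\delta$ and $\delta/2$ differ by $O(\delta^r)$. They tend to $v(o)=0$, so
\begin{equation}\label{v}
[v]_{2,\delta}=O(\delta^r).
\end{equation}
The trace inequality gives the same bound on the brane.

Split $\Gamma=\Gamma_0+\Gamma_1$, where $\Gamma_0$ is formed with $\eta^{CD}$ in place of $\tg^{CD}$. Then
\begin{gather*}
|\Gamma_1(\tg)-\Gamma_1(P)|\le C\big(|v|+(|v|+|X|)|\partial v|\big),\\
|Q(\tg)-Q(P)|\le C\big(|v|+|\partial v|+|\partial v|^2\big).
\end{gather*}
The means of these differences are $O(\delta^s)$ and $O(\delta^{s-1})$, while $\Gamma_1(P)$ and $Q(P)$ are smooth. After the substitution $X\to\epsilon X$, the terms with undifferentiated $\psi_\epsilon$ carry an extra factor $\epsilon$. By the half-space form of (\ref{basic}), $\Gamma_1$, $Q$ and $F$ thus contribute $O(\epsilon^s)$. Since $\partial_a\psi^{ab}=0$, there remains
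\[
\int_{\pm y>0}\chi\Big(-\partial_a\tg_{bD}+\frac12\partial_D\tg_{ab}\Big)\eta^{CD}\partial_C\psi_\epsilon^{ab}\,d^5X.
\]
Integrate by parts and use (\ref{wave}). The first term drops out. The second leaves $\mp\frac12\int\chi g_{ab}\partial_y\psi^{ab}_\epsilon d^4x$, and $\partial_y\psi_\epsilon=\mp\mu\phi_\epsilon$ at $y=\pm0$.
\end{proof}

\section{The average equations}

We take 3+1+1 components with respect to $u^a(o)$. By (\ref{product}), using an observer field of class $C^r$ instead changes only the remainders. For the Weyl variables class $C^{r-1}$ suffices.

\begin{theorem}
(a) Every weak solution of regularity $r$ at $o$ obeys
\begin{equation}\label{main}
\mu\,\Pi g_{ab}=\tk^2\,\Pi T_{ab}+O_s .
\end{equation}
If (\ref{H}) holds with $o$ in place of $O$, the remainder is $o_s$.

(b) Every solution of class $C^r$ obeys
\begin{align}
\av\E&=-\frac{\tk^2}{2}\Big[\mu\rho-\frac{k^2}{3\mu}(\rho-3p)\Big]+O_{r-1},\label{E0}\\
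\av{\widehat\E_a}&=\frac{\tk^2}{2}\Big[\mu q_a-\frac{\omega k_a}{3\mu}(\rho-3p)\Big]+O_{r-1},\label{E1}\\
\av{\widehat\E_{ab}}&=-\frac{\tk^2}{2}\Big[\mu\pi_{ab}-\frac{k_{\langle a}k_{b\rangle}}{3\mu}(\rho-3p)\Big]+O_{r-1}.\label{E2}
\end{align}
\end{theorem}

Eq.~(\ref{E2}) is the missing equation for the Weyl stress. The explicit terms in (b) are in general only $O_{r-2}$, so the remainders are smaller by one power of the wavelength. The constants depend on the solution only through local bounds on its H\"older norms and on the inverse metrics. The theorem therefore also constrains smooth solutions, such as those carrying a metric wave of wavelength $\epsilon$ and amplitude $\epsilon^r$.

\begin{proof}
(a) Insert $\chi\psi_\epsilon$ into (\ref{weak}). The Lemma evaluates the left side. On the right side, $\Phi_{ab}(\tg,T)=\nu(\tau_{ab}-\tau g_{ab}/3)$ is affine in $T$. Hence $\Phi(\tg,T)-\Phi(\eta,T)$ differs from the smooth function $\Phi(P,P_T)-\Phi(\eta,P_T)$ by at most
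\[
C\big(|v|+(|v|+|x|)\,|T-P_T|\big).
\]
This has mean $O(\delta^s)$, by (\ref{H}) and (\ref{v}). Finally $\Phi_{ab}(\eta,T)\phi^{ab}=T_{ab}\phi^{ab}$, which proves (\ref{main}). Each error term, here and in the Lemma, contains a factor controlled by (\ref{H}) or (\ref{v}). This gives the statement with $o_s$.

(b) By (\ref{product}), $2R_{ab}=\mathsf Ag_{ab}+O_{r-1}$, where
\begin{equation}\label{ricci}
\begin{aligned}
\mathsf Af_{ab}&=\mu^2f_{ab}-2\xi_{(a}\xi^cf_{b)c}+\xi_a\xi_bf^c_{\,c}\\
&=\mu^2\Pi f_{ab}+\Big(\frac{\mu^2}{3}\theta_{ab}+\xi_a\xi_b\Big)\theta^{cd}f_{cd}.
\end{aligned}
\end{equation}
All terms on the right of (\ref{gauss}) except $R_{ab}$ are of class $C^{r-1}$. Thus $2W^\pm_{ab}=-\mathsf Ag_{ab}+O_{r-1}$. The trace of this relation gives $\mu^2\theta^{cd}g_{cd}=O_{r-1}$, so by (a)
\[
\av{W_{ab}}=-\tfrac12\mu^2\Pi g_{ab}+O_{r-1}=-\tfrac12\tk^2\mu\,\Pi T_{ab}+O_{r-1}.
\]
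In the same way (\ref{codazzi}) becomes
\begin{equation}\label{cod}
\xi^a\K^\pm_{ab}-\xi_b\K^\pm=O_{r-1}.
\end{equation}
Its jump is $\xi^aT_{ab}=O_{r-1}$, whence $\Pi T_{ab}=T_{ab}+\frac13\theta_{ab}(\rho-3p)+O_r$. We project this using
\[
\theta_{ab}u^au^b=-\frac{k^2}{\mu^2},\qquad h_a^{\,b}\theta_{bc}u^c=\frac{\omega k_a}{\mu^2},\qquad\theta_{\langle ab\rangle}=-\frac{k_{\langle a}k_{b\rangle}}{\mu^2},
\]
and obtain (\ref{E0})--(\ref{E2}).
\end{proof}

Consider a perfect fluid with variables of class $C^{r-1}$, at rest at $o$, so that $\pi_{ab}=O_r$. If $\av{\widehat\E_{ab}}$ is set to zero, or to any smooth function of the fluid variables, then it is $O_{r-1}$. Since $k_a\ne0$ on $\mathcal C$, Eq.~(\ref{E2}) then forces $\rho-3p=O_r$. Such a prescription is thus incompatible with subluminal structure in $\rho-3p$ at its leading order $r-1$, for every bulk of class $C^r$.

\section{The difference equations}

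A subscript $o$ marks values at the point $o$. Define
\[
b=\tau_o^{ab}\xi_a\xi_b=(\lambda+\rho_o)\omega^2-2\omega q_o^ak_a-(\lambda-p_o)k^2+\pi_o^{ab}k_ak_b
\]
and $B_{ab}(U,V)=U^c_{\,c}V_{ab}+V^c_{\,c}U_{ab}-2U_{c(a}V^c_{\,b)}$.

\begin{theorem}
For every solution of class $C^r$, the averaged extrinsic curvature reduces to the single scalar $\zeta=\mu^{-2}\av\K$. Up to remainders $O_r$,
\begin{gather}
\av{\widehat\Theta}=k^2\zeta,\quad\av{\widehat K}=\omega^2\zeta,\quad\av{\widehat K_a}=-\omega k_a\zeta,\quad\av{\widehat\sigma_{ab}}=k_{\langle a}k_{b\rangle}\zeta,\label{Kav}\\
b\,\zeta=\Delta\widetilde\pi-\av{\widehat K}_o\,\rho-2\av{\widehat K^a}_o\,q_a-\av{\widehat\Theta}_o\,p-\av{\widehat\sigma^{ab}}_o\,\pi_{ab},\label{bend}\\
\Delta W_{ab}=B_{ab}(\xi\xi\zeta,\Delta\K_o)+B_{ab}(\av\K_o,\Delta\K)+\Delta Z_{ab}.\label{DW}
\end{gather}
In the last equation the arguments of $B$ are the full tensors, and $\Delta\K_{ab}$ is given by (\ref{field}).
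\end{theorem}

The explicit terms are in general only $O_{r-1}$. The projections of (\ref{DW}) are $\Delta\E$, $\Delta\widehat\E_a$ and $\Delta\widehat\E_{ab}$.

\begin{proof}
The Lemma and (\ref{oneside}), with $\nu\K^\pm_{ab}=\K^\pm_{ab}+O_r$, give
\[
\Pi\K^\pm_{ab}=\mp\tfrac12\mu\,\Pi g_{ab}+O_r .
\]
Both sides induce the same metric, so $\Pi\av{\K_{ab}}=O_r$. Contracting (\ref{cod}) with $\xi^b$ and with $\theta^b_{\,c}$ shows that $\theta^{ab}\av{\K_{ab}}$ and $\mu^{-1}\xi^a\theta^b_{\,c}\av{\K_{ab}}$ are also $O_r$. Only the longitudinal component is left:
\[
\av{\K_{ab}}=\xi_a\xi_b\zeta+O_r .
\]
This is (\ref{Kav}). The jumps of (\ref{ham}) and (\ref{gauss}) are the known exact relations \cite{asym}
\begin{equation}\label{exact}
\tau^{ab}\av{\K_{ab}}=\Delta\widetilde\pi-\tk^{-2}\Delta\tL,\qquad
\Delta W_{ab}=B_{ab}(\av\K,\Delta\K)+\Delta Z_{ab}.
\end{equation}
Applying (\ref{product}) with $\alpha=r-1$ to them gives (\ref{bend}) and (\ref{DW}).
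\end{proof}

On the cone $\mathcal C'=\{\xi\in\mathcal C:b\neq0\}$, the sources and the value $\av{\K_{ab}}_o$ therefore determine the asymmetry. The zeros of $b$ are the characteristics of the bending equation (\ref{bend}). For a perfect fluid they are given by $(\lambda+\rho_o)\omega^2=(\lambda-p_o)k^2$.

\section{The higher order equations}

Let $\A_w$ stand for any matrix of finite sums of operators of weight at least $w$, constructed from $\tk$, $\lambda$, $\tL^\pm$ and the Taylor polynomials at $o$ of the brane tensors $g_{ab}$, $T_{ab}$, $\av{\K_{ab}}$. We suppress tensor indices where possible.

\begin{theorem}
Let $\tT_{AB}=0$, and let the solution be of class $C^r$ in Gaussian normal coordinates. Then, with $\mathcal C'$ in place of $\mathcal C$,
\begin{gather}
\mu\,\Pi g=\tk^2\Pi T+\A_1T+\A_0g+O_{2r-1},\label{hi1}\\
\av{\K_{ab}}=-\xi_a\xi_b\,b^{-1}\av{\K^{cd}}_oT_{cd}+\A_1T+\A_0g+O_{2r-2}.\label{hi2}
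\end{gather}
The operators are given by a finite algebraic recursion.
\end{theorem}

The remainders now have the size of terms quadratic in the short waves. To this accuracy the state of the bulk enters only through finitely many Taylor coefficients on the brane.

\begin{proof}
On the side $y>0$ we have $\partial_yg_{ab}=2\K_{ab}$ and
\begin{equation}\label{evol}
\partial_y^2g_{ab}-2R_{ab}+2\K\K_{ab}-4\K_{ac}\K^c_{\,b}+\tfrac43\tL g_{ab}=0 .
\end{equation}
Let $P$ be the Taylor polynomial of $g_{ab}(x,y)$ of degree $d=\lfloor r\rfloor$. Eq.~(\ref{evol}) determines it recursively from the Taylor polynomials of $g_{ab}$ and $\K^+_{ab}$ on the brane. The remainder $v=g-P$ obeys $|\partial^jv|\le C|X|^{r-j}$ for $j\le2$.

Linearize (\ref{evol}) about $P$ and Taylor expand the coefficients. The equation is affine in second derivatives, with coefficients depending only on $g$. Hence
\begin{equation}\label{L}
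Lv=\text{smooth}+O(|X|^{2r-2}),\qquad L=\sum_{j=0}^dL_j,\qquad L_0=\partial_y^2-\mathsf A .
\end{equation}
Here $L_j$ has polynomial coefficients and weight $j-2$, where $y$ is counted like $x$. The $y$-derivatives enter $L$ as $\partial_y^2+c\,\partial_y$, with a polynomial matrix $c$.

The transposes $L_j^t$ preserve the space of finite sums of terms $y^le^{-\mu y}\varphi$, with $\varphi\in\mathcal S$. By (\ref{ricci}), $\mathsf A^2=\mu^2\mathsf A$. So $L_0^t$ splits into the operators $\partial_y^2-\mu^2$ and $\partial_y^2$. These act on the polynomial factor as $\partial_y(\partial_y-2\mu)$ and $(\partial_y-\mu)^2$. Integration from $y=0$ and finite geometric series therefore provide a right inverse $\mathsf G$ of $L_0^t$, of weight $2$. The evanescent wave obeys $L_0^t\psi=0$, and we define
\[
\psi^{(0)}=\psi,\qquad\psi^{(l)}=-\mathsf G\sum_{j=1}^lL_j^t\psi^{(l-j)},\qquad\Psi=\sum_{l=0}^d\epsilon^l\psi^{(l)}_\epsilon .
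\]
Then $L^t\Psi$ is the sum of the terms $\epsilon^{j+l-2}(L_j^t\psi^{(l)})_\epsilon$ with $j+l>d$. Thus $\int\chi v\cdot L^t\Psi\,d^5X=O(\epsilon^{r+d})$. By (\ref{L}) we also have $\int\chi Lv\cdot\Psi\,d^5X=O(\epsilon^{2r-1})$. Since $d>r-1$, Green's formula gives
\[
\int_{y=0}\chi\big(\partial_yv\cdot\Psi-v\cdot\partial_y\Psi+cv\cdot\Psi\big)d^4x=O(\epsilon^{2r-1}).
\]
Polynomials are negligible here, so $v$ may be replaced by $g$. At $y=0$ we have $\Psi=(1+\A_1)\phi_\epsilon$ and $\partial_y\Psi=(-\mu+\A_0)\phi_\epsilon$. Treating the other side in the same way, we obtain
\begin{equation}\label{DN}
\Pi\K^\pm_{ab}\pm\tfrac12\mu\,\Pi g_{ab}=\A_1\K^\pm+\A_0g+O_{2r-1}.
\end{equation}

Next expand the average of (\ref{codazzi}), the first of Eqs.~(\ref{exact}) and the junction condition about the Taylor polynomials, keeping terms linear in the remainders:
\begin{gather*}
\xi^a\av{\K_{ab}}-\xi_b\eta^{cd}\av{\K_{cd}}=\A_0\av\K+\A_{-1}g+O_{2r-2},\\
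\tau_o^{ab}\av{\K_{ab}}+\av{\K^{ab}}_oT_{ab}=\A_1\av\K+\A_1T+\A_0g+O_{2r-2},\\
\Delta\K_{ab}=-\tk^2\big(T_{ab}-\tfrac13\eta_{ab}\eta^{cd}T_{cd}\big)+\A_1T+\A_0g+O_{2r-1}.
\end{gather*}
Combine these with the average of (\ref{DN}) as in the proof of Theorem 2, and divide by $b$. The result is (\ref{hi2}) with an additional term $\A_1\av\K$. Substituting this relation repeatedly into itself turns that term into $\A_d\av\K=O_{r-1+d}$, which belongs to the remainder. This proves (\ref{hi2}). Inserting it into the difference of Eqs.~(\ref{DN}) gives (\ref{hi1}).
\end{proof}

\section{The matter discontinuities}

Let $\Sigma=\{x^1=0\}$ be a timelike hypersurface in the brane. At any of its points we can arrange $\tg=\eta$ by a linear coordinate change preserving this form. For a tensor $J_{ab}$, let $J^\circ_{ab}$ be the trace-free part of its projection on $\Sigma$. The closure relation leads to
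\begin{equation}\label{log}
\Pi\Big[g_{ab}+\frac{\tk^2}{\pi(m+1)}J^\circ_{ab}\,(x^1)^{m+1}\ln|x^1|\Big]=o_{m+1}
\end{equation}
in the following two situations.

\begin{theorem}
(a) Consider a weak solution with $\partial\tg\in L^4$ and $\tT\in L^2$. Let $T_{ab}$ be continuous up to $\Sigma$ from either side, with jump $J_{ab}$ in the direction of increasing $x^1$. Then (\ref{log}) holds with $m=0$ at almost every point of $\Sigma$. The brane metric is not Lipschitz in any neighbourhood of a point where $J^\circ_{ab}\ne0$.

(b) Consider a weak solution of regularity $r>m$ at $o$, where $m\geq1$ is an integer. Let $T_{ab}$ equal a polynomial plus $J_{ab}(x^1)_+^m+o(|x|^m)$. Then (\ref{log}) holds at $o$. If $J^\circ_{ab}\neq0$, the brane metric is not $C^{m,1}$ in any neighbourhood of $o$.
\end{theorem}

\begin{proof}
If $f$ is integrable on $\mathbb R^5$, then $\delta^{-3}\int_{|X-o|<\delta}|f|\to0$ for all $o$ outside a set of zero 3-dimensional Hausdorff measure (Ref.~\cite{EG}, Section 2.4.3). In case (a), apply this to $f=|\partial\tg|^4+|F|^2$. H\"older's inequality gives, at almost every point of $\Sigma$,
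\[
[\partial\tg]_{2,\delta}=o(\delta^{-1/2}),\qquad[F]_{1,\delta}=o(\delta^{-1}).
\]
Since $T$ is bounded, this is the little-$o$ form of (\ref{H}) with $r=1/2$ and $s=0$.

In both cases, therefore, the remainder in (\ref{main}) is $o_m$, and $T_{ab}=J_{ab}(x^1)_+^m+o_m$. On functions of $x^1$ alone we have $\mu=|\xi_1|$ and $\Pi J=J^\circ$. Modulo polynomials, $|\xi_1|^{-1}\delta(x^1)=-\pi^{-1}\ln|x^1|$. Integrating this $m+1$ times yields (\ref{log}).

Suppose now that (\ref{log}) holds with $J^\circ\ne0$, and that $\partial_1^{m+1}g$ is bounded near $o$. Apply $\partial_1^{m+1}$ to (\ref{log}), integrate against $\phi_\epsilon$ and let $\epsilon\to0$. Because $\int\phi=0$, this gives
\begin{equation}\label{L1}
\Big|\int\phi\,\ln|x^1|\,d^4x\Big|\le C\,\|\Pi\phi\|_{L^1}\qquad\text{for all }\phi\in\mathcal S .
\end{equation}
Here $C$ does not depend on $\phi$, and $\Pi\phi$ is the matrix $\Pi$ applied entrywise to the scalar $\phi$.

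Choose a function $\vartheta$ of one variable whose Fourier transform is smooth, compactly supported and equal to one near zero. Set
\[
\phi=\big[N\vartheta(Nx^1)-\vartheta(x^1)\big]\prod_{i=0,2,3}\Omega^{-1}\vartheta(x^i/\Omega).
\]
For fixed $N>1$ and large $\Omega$ this lies in $\mathcal S$, and the left side of (\ref{L1}) equals $\ln N$. Rescale the three coordinates $x^i$ by $\Omega$. The symbol $\Pi(\xi_1,\xi_i/\Omega)$ then converges with all its derivatives, on a fixed compact support, to a constant matrix as $\Omega\to\infty$. The limit of the right side of (\ref{L1}) is thus bounded independently of $N$, a contradiction.

In case (a) the jump is continuous along $\Sigma$. Every neighbourhood of a point with $J^\circ\ne0$ therefore contains points to which this argument applies.
\end{proof}

At the boundary between a perfect fluid and vacuum, $J^\circ_{ab}$ is, up to sign, the trace-free part of the projection of $(\rho+p)u_au_b$ on $\Sigma$. It is non-zero whenever $\rho+p\ne0$ there. The usual matching of two smooth regions, however, produces a Lipschitz brane metric. Such a brane therefore has no bulk, symmetric or asymmetric, with continuous metric, connection in $L^4$ and sources in $L^2$.

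This applies to the uniform density stars of Ref.~\cite{GM}, whose bulk was left as an open question. It also applies to any such matching of the Oppenheimer--Snyder interior of Ref.~\cite{BGM} to a vacuum exterior, static or not, and to the Swiss-cheese branes of Ref.~\cite{Swiss} wherever $\rho+p\neq0$. Pathologies of the stellar bulks were expected in Ref.~\cite{Wiseman}, and the need to smooth stellar surfaces was argued in Ref.~\cite{CO}. Theorem 4 proves a local obstruction and gives the coefficient of the missing singularity.

\section{The range of validity}

\paragraph{The remainder.}
Take $\tL^\pm=-6/\ell_\pm^2$ and $\tk^2\lambda=3/\ell_++3/\ell_-$. With $z=\ell_\pm+|y|$, the asymmetric version of the exact waves of Ref.~\cite{CG} is
\[
d\widetilde s^{\,2}=\frac{\ell_\pm^2}{z^2}\Big[dy^2-2\,dU\,dV+(dx^1)^2+(dx^2)^2+H(x^1,y)\,dU^2\Big].
\]
For null dust $T=\varrho(x^1)\,dU^2$, Eqs.~(\ref{field}) reduce to $(\partial_z^2-3z^{-1}\partial_z+\partial_1^2)H=0$ and $\Delta\partial_yH=-2\tk^2\varrho$. The decaying modes are proportional to $z^2K_2(|k|z)e^{ikx^1}$, where $K_j$ are modified Bessel functions. Their amplitudes on the brane obey
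\[
\tk^2\varrho_k=\frac{|k|}{2}\sum_\pm\frac{K_1(|k|\ell_\pm)}{K_2(|k|\ell_\pm)}\,H_k=\Big(|k|-\frac{\tk^2\lambda}{4}+O(|k|^{-1})\Big)H_k .
\]
The leading term confirms (\ref{main}). The modes with $H_k=|k|^{-r}$ are uniformly of class $C^r$, so the next term shows that the remainder $O_r$ in (\ref{main}) cannot be improved uniformly.

For a square wave $\varrho$ of zero mean, the Fourier series gives a continuous $H$ with $|\partial H|\le C(1+|\ln|y||)$ near the brane. Hence the hypotheses of Theorem 4(a) can be met, and the logarithm in (\ref{log}) does occur.

\paragraph{The cone.}
Now let $T_{ab}=0=\tT_{AB}$, $\tL^\pm=-6/\ell^2$ and $\tk^2\lambda=6/\ell$. For non-integer $r>2$ put $f=|t|^r$ and $j=|t|^{r-1}$. Prescribe on the brane
\begin{gather*}
ds^2=-dt^2+\textstyle\sum_ie^{2\beta_i}(dx^i)^2,\qquad(\beta_i)=(a+f,\,a-f,\,a),\\
(\K^\pm)^a_{\ b}=\mp\ell^{-1}\delta^a_b+\mathrm{diag}(-3c,\,c+j,\,c-j,\,c).
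\end{gather*}
The junction condition holds. The constraints (\ref{ham}) and (\ref{codazzi}) become
\[
6\ddot a+12\dot a^2+2\dot f^2+12c^2+2j^2=0,\qquad3\dot c+12\dot ac+2\dot fj=0 .
\]
We solve them for $a(t)$ and $c(t)$ with zero initial values.

In the bulk take $d\widetilde s^{\,2}=e^{2\gamma}(dy^2-dt^2)+\sum_ie^{2\beta_i}(dx^i)^2$, with functions of $t$ and $y$. Let $\beta=\sum_i\beta_i$, $\Box=\partial_y^2-\partial_t^2$ and $M_{AB}=\widetilde R_{AB}+4\tg_{AB}/\ell^2$. The equations $M_{ii}=0$ and $M_{tt}=M_{yy}$ read
\[
\Box\beta_i+\partial\beta\cdot\partial\beta_i=\frac{4e^{2\gamma}}{\ell^2},\qquad
2\Box\gamma+\Box\beta+\sum_i\partial\beta_i\cdot\partial\beta_i=\frac{8e^{2\gamma}}{\ell^2},
\]
with products formed with $dy^2-dt^2$. This is a semilinear wave system in two dimensions. Iterating d'Alembert's formula in the $y$ direction gives a local $C^r$ solution on each side with the prescribed data. The Bianchi identity, which holds distributionally for $C^2$ metrics, gives $(\partial_t\mp\partial_y)[e^\beta(M_{tt}\pm M_{ty})]=0$. These components vanish at $y=0$ by the constraints, hence everywhere. We thus have an exact solution of class $C^r$.

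By (\ref{gauss}), $\av{W^1_{\,1}-W^2_{\,2}}$ equals $-2r(r-1)|t|^{r-2}$ plus a $C^{r-1}$ function. Also $\av{\K^1_{\,1}-\K^2_{\,2}}=2|t|^{r-1}$. The Fourier transforms of these powers do not vanish on the $\omega$ axis. On any open cone meeting that axis, the two quantities therefore have the exact orders $r-2$ and $r-1$.

The flat Randall--Sundrum brane has the same sources and the same extrinsic curvature at $o$, but there both quantities vanish. So on such a cone the sources determine neither of them, even at leading order. A Lorentz transformation takes the $\omega$ axis to any timelike direction, and every open cone not contained in $\mathcal C$ contains such a direction. Hence $\mathcal C$ is the largest open cone on which the system can be closed in this way.

\section{Concluding remarks}

For a symmetric embedding $\av{\K_{ab}}=0$ and $\Delta\widetilde\pi=0$, so the relations of Theorem 2 hold identically. Eqs.~(\ref{E0})--(\ref{E2}), without the averaging brackets, then close the symmetric system of Ref.~\cite{KG1}. Their leading terms involve neither the tension, nor the bulk cosmological constants, nor the asymmetry.

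The closure is asymptotic in the wavelength and does not determine the large scale Weyl field. Likewise, Theorem 4 excludes sharply matched branes as exact solutions, but not as approximations on larger scales. Induced gravity terms have not been considered.

\end{document}
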